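# Directional radiation off heavy quarks in arbitrarily flowing QCD matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete leading azimuthal asymmetry of the soft gluons radiated by a heavy quark in flowing QCD matter. The result holds to all orders in opacity, for a general screened interaction, and for a time-like or light-like flow that varies in space and time. In a light-front frame that follows the fluid, the flow reduces to a Coriolis term and an effective density gradient. This leads to closed evolution equations whose collision operators do not contain the quark mass. The directional dead cone, found earlier for uniform light-like flow, is one of four contributions of the same order. For a wide dead cone, their sum is half as large near the quark axis and changes sign at $1/\sqrt2$ of the dead-cone angle. At first order in opacity we recover the known flow correction, apart from one contact term that we show is required by gauge invariance.

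***Introduction:*** A heavy quark radiates little inside its dead cone in vacuum [1]. In the quark–gluon plasma, multiple scattering induces further emissions [2,3], which populate that region [4]. Their angular pattern can therefore carry information on the motion of the plasma. In the eikonal limit the flow only rescales the scattering rate [5], and its direction first appears at sub-eikonal order [6].

These flow corrections have been resummed in opacity for momentum broadening [7], but only partial results exist for radiation. Barata, Kuzmin, Mayo López, Sadofyev and Salgado [8] resummed the mass-enhanced terms for a uniform light-like flow and found a direction-dependent dead-cone angle. For uniform time-like flow, Kuzmin and Mayo López [9] computed the light-quark spectrum at first order in opacity. Ilic and Djordjevic [10] added masses and corrections to the formation phases, again at first order in opacity. Transverse gradients have been resummed in static matter [11] and combined with flow at first order in opacity [12].

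In this letter we remove the restrictions on opacity and flow together, and keep every direction-dependent term of first sub-eikonal order. We obtain **(i)** closed equations for the soft-gluon spectrum in a general hydrodynamic background, Eqs. (8)–(10), and **(ii)** their solution for a slab and in two limits with arbitrary flow history, Eqs. (11)–(14). The method is to work in a frame where the medium is locally symmetric about the quark direction. Sub-eikonal scattering vertices cannot generate the leading asymmetry in that frame, so they need not be computed. Full derivations are given in the Supplemental material.

***Comoving light-front frame:*** We use components $(x^+,x^-,\boldsymbol x)$, with $k\cdot x=k^-x^++k^+x^--\boldsymbol k\cdot\boldsymbol x$. The quark is created at the origin with $p^+=E$. It moves along $x=t\beta$, where $\beta=(1,\theta^2/2,\boldsymbol 0)$ and $\theta=m_Q/E$. For a soft gluon, $\omega=k^+\ll E$, it acts as a classical color current [13]. We define

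$$
M=\omega\theta,\qquad D=\boldsymbol k^2+M^2,\qquad H=k\cdot\beta=\frac{D}{2\omega},\qquad \boldsymbol c=\frac{\boldsymbol k}{D}, \tag{1}
$$

where $\boldsymbol c$ is the Coulomb cloud of the quark. Its color partner leaves the hard vertex along $(\boldsymbol h^2/2,1,\boldsymbol h)$, with $\boldsymbol h=0$ for back-to-back production.

The medium is a Gaussian field with $g^2N_c\langle A^{a\mu}(x)A^{b\nu}(y)\rangle=\delta^{ab}G^{\mu\nu}(x-y;X)$ and $X=(x+y)/2$. The tensor $G$ is built covariantly from $x-y$, the velocity $u^\mu(X)$, and scalars such as the temperature. Along the quark path it decays over a screening length $1/\mu$, while the hydrodynamic fields vary over the path length $L$. This class contains the moving-source models of Refs. [7–10]. The collision kernel $\gamma$ and the dipole potential $\mathcal V$ are defined by

$$
\int ds\,G^{--}\big((s,0,\boldsymbol r);X\big)=\int_{\boldsymbol q}\gamma(\boldsymbol q^2;X)\,e^{i\boldsymbol q\cdot\boldsymbol r},\qquad
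\mathcal V=\int_{\boldsymbol q}\gamma\,\big(1-e^{i\boldsymbol q\cdot\boldsymbol r}\big), \tag{2}
$$

with $\int_{\boldsymbol q}=\int d^2\boldsymbol q/(2\pi)^2$. We take $\gamma$ smooth and falling at least as $|\boldsymbol q|^{-4}$. We write $\Gamma=\int_{\boldsymbol q}\gamma$, $\gamma_1=\partial\gamma/\partial\boldsymbol q^2$ and $\boldsymbol{\mathcal G}=\nabla_{\boldsymbol X}\mathcal V$, all evaluated on the quark path. In momentum space, $\boldsymbol r=i\nabla_{\boldsymbol k}$. The transverse flow enters through

$$
\boldsymbol w(t)=\frac{\boldsymbol u}{u^-}\bigg|_{X=t\beta},\qquad \xi=\frac{\boldsymbol w\cdot\boldsymbol k}{\omega}. \tag{3}
$$

We expand in a parameter $\lambda$, taking $\omega\sim L\sim1/\lambda$ at fixed $\boldsymbol k$, $M$, $\mu$, $\boldsymbol w$, $\boldsymbol h$ and opacity $\Gamma L$. The formation phases $HL$ are then of order one, and order $\lambda^0$ is the spectrum of Ref. [4]. The asymmetry is of order $\xi\sim\lambda$. The flow velocity need not be small.

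At each $t$, let $n$ be the backward null vector in the plane of $u$ and $\beta$, normalized by $n\cdot\beta=1$. Explicitly, $n=(\boldsymbol w^2/2,1,\boldsymbol w)+O(\lambda^2)$. Let $e_1,e_2$ be orthonormal vectors perpendicular to that plane. We use the coordinates

$$
x=t\beta+\sigma\,n(t)+r_i\,e_i(t). \tag{4}
$$

Surfaces of constant $t$ are null planes whose normal turns with the flow, as in Kundt's description of plane-fronted waves [14].

This frame explains the tensorial broadening of Ref. [8]. Soft elastic kicks from moving sources obey $q\cdot u=q\cdot\beta=0$ and are isotropic in the $e_1e_2$ plane. Hence $\hat q_{ij}\propto\sum_a e_a^ie_a^j=\delta_{ij}-\theta^2n^in^j$. This anisotropy is of order $\lambda^2$ and does not affect the leading asymmetry.

The gluon amplitude $\tilde{\boldsymbol\Psi}$ in this frame is a transverse vector and an adjoint color matrix. It obeys

$$
i\partial_t\tilde{\boldsymbol\Psi}=(H+iJ_{\dot{\boldsymbol w}})(\tilde{\boldsymbol\Psi}-\boldsymbol c)+\mathcal A\,\tilde{\boldsymbol\Psi}, \tag{5}
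$$

where $\mathcal A=-gT^a[A_t^a(t,\boldsymbol r)-A_t^a(t,\boldsymbol 0)]$ and

$$
J_{\boldsymbol w}=\boldsymbol w\cdot\boldsymbol k\,\partial_\omega+\frac{\boldsymbol k^2-M^2}{2\omega}\,\boldsymbol w\cdot\nabla_{\boldsymbol k}+\mathsf S(\boldsymbol k),\qquad
\mathsf S_{ij}(\boldsymbol k)=\frac{k_iw_j-w_ik_j}{\omega}. \tag{6}
$$

Here $\partial_\omega$ acts at fixed $\theta$, and $\mathsf S$ is omitted on scalars. The operator $J$ generates rotations in the quark rest frame, so $J_{\dot{\boldsymbol w}}$ is a Coriolis term. A dipole with endpoints $\boldsymbol r_1,\boldsymbol r_2$ and center $\boldsymbol b$ is attenuated at the rate

$$
\mathcal W_{12}=\mathcal V+\boldsymbol b\cdot\big[\boldsymbol{\mathcal G}+\partial_t(\boldsymbol w\mathcal V)\big], \tag{7}
$$

with $\mathcal V$ and $\boldsymbol{\mathcal G}$ evaluated at $\boldsymbol r_1-\boldsymbol r_2$. Every term of order $\lambda$ omitted from Eqs. (5) and (7) is symmetric about the quark axis.

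***Resummed spectrum:*** Averaging over the medium and returning to laboratory momenta gives our main result. The spectrum, including its vacuum part, is

$$
\omega\frac{dI}{d\omega\,d^2\boldsymbol k}=\frac{\alpha_sC_F}{\pi^2}\,\mathcal N,\qquad
\mathcal N=\big[P-2\,\mathrm{Re}\,\boldsymbol c\cdot\boldsymbol\Phi+\boldsymbol c^2\big]_{t=L}, \tag{8}
$$

where

$$
\partial_t\boldsymbol\Phi=-iH\boldsymbol\Phi+\frac{i\boldsymbol k}{2\omega}-\mathcal V_F\boldsymbol\Phi-\tfrac12(\boldsymbol r\cdot\boldsymbol{\mathcal G})\boldsymbol\Phi, \tag{9a}
$$

$$
\partial_tP=\frac1\omega\big[\mathrm{Im}\,\boldsymbol k\cdot\boldsymbol\Phi-\mathrm{Re}\,\boldsymbol Z\cdot\boldsymbol\Phi\big]-\mathcal V_BP-\boldsymbol{\mathcal G}\cdot\boldsymbol Y, \tag{9b}
$$

$$
\partial_tY_j=\frac{k_j}{\omega}P-\mathcal VY_j+\frac{1}{2\omega}\mathrm{Re}\big[k_i\,\partial_{k_j}\Phi_i-\Phi_j\big]. \tag{9c}
$$

At $t=0$, $\boldsymbol\Phi=-\boldsymbol h/2\omega$ and $P=\boldsymbol Y=0$. The formation, broadening and vertex operators are

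$$
\begin{aligned}
\mathcal V_F\boldsymbol\Phi&=\Gamma\big(1-\tfrac12\xi\big)\boldsymbol\Phi-\int_{\boldsymbol q}\gamma(\boldsymbol q^2-\zeta)\,R\,\boldsymbol\Phi',\\
\mathcal V_BP&=\Gamma(1-\xi)P-\int_{\boldsymbol q}\gamma(\boldsymbol q^2-2\zeta)\,(1-2\xi')P',\\
\boldsymbol Z\cdot\boldsymbol\Phi&=\tfrac12\Gamma\,\boldsymbol w\cdot\boldsymbol\Phi-\int_{\boldsymbol q}\big[\gamma\,\boldsymbol w+\gamma_1(\boldsymbol w\cdot\boldsymbol q)\,\boldsymbol q\big]\cdot\boldsymbol\Phi'.
\end{aligned} \tag{10}
$$

A prime denotes evaluation at $(\omega',\boldsymbol k')=(\omega-\boldsymbol w\cdot\boldsymbol q,\ \boldsymbol k-\boldsymbol q)$. We have also set $\zeta=\boldsymbol w\cdot\boldsymbol q\,(\boldsymbol k^2-\boldsymbol k'^2)/2\omega$ and $R=1-\xi'-\mathsf S(\boldsymbol q)$.

*Expanded to first order in $\lambda$, Eqs. (8)–(10) give the eikonal spectrum and all azimuth-dependent terms of order $\lambda$, at any opacity and any $N_c$.* The asymmetry is a pure dipole, linear in $\boldsymbol w(t)$, $\boldsymbol{\mathcal G}(t)$ and $\boldsymbol h$. The $\boldsymbol{\mathcal G}$ terms are the massive counterpart of those in Ref. [11], and Eq. (9c) is needed only when they are present. A thermal gluon mass is added in the Supplemental material.

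The operators (10) do not contain $m_Q$. The mass still affects the asymmetry, in particular because each kick changes the gluon energy by $\boldsymbol w\cdot\boldsymbol q$, and with it the dead-cone momentum $\omega\theta$.

The result can be checked against three independent calculations. First, $\mathcal V_B$ coincides with the broadening kernel in Eq. (40) of Ref. [7]. Second, at first order in opacity we obtain all flow-dependent terms in Eq. (5) of Ref. [10] at zero gluon mass, together with one further term, $-\int dt\,\mathcal V[\xi(1-\cos Ht)/D]$. Third, the gauge-invariant radiation current of two color charges [15,16] contains the contact vertex responsible for this difference, and it reproduces our single-scattering rate.

***Complete directional dead-cone effect:*** Consider the geometry of Ref. [8], a slab with constant $\boldsymbol w$ and $\mathcal V$. Let $\mathcal N_0$, $\boldsymbol\Phi_0$ and $\boldsymbol Y_0$ be the solution for $\boldsymbol w=\boldsymbol h=0$, and treat $\omega$, $\boldsymbol k^2$ and $M^2$ as independent arguments of $\mathcal N_0$. Then

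$$
\mathcal N-\mathcal N_0=\xi M^2(\partial_{\boldsymbol k^2}-\partial_{M^2})\mathcal N_0-\xi\big(\omega\partial_\omega+\boldsymbol k^2\partial_{\boldsymbol k^2}+M^2\partial_{M^2}\big)\mathcal N_0+\mathcal N_{\rm exit}+\mathcal N_{\rm hard}. \tag{11}
$$

With $K(t)=e^{-(iH+\mathcal V)t}\,1$, the last two terms are

$$
\begin{aligned}
\mathcal N_{\rm exit}&=\mathcal V\,\boldsymbol w\cdot\boldsymbol Y_0(L)-\mathrm{Re}\,\boldsymbol c\cdot(\boldsymbol w\cdot\boldsymbol r)\,\mathcal V\,\boldsymbol\Phi_0(L),\\
\mathcal N_{\rm hard}&=\frac{\boldsymbol w-\boldsymbol h}{\omega}\cdot\Big[\int_0^L\!dt\,e^{-(L-t)\mathcal V}\,\frac{\boldsymbol k}{2\omega}\,\mathrm{Im}\,K(t)-\boldsymbol c\,\mathrm{Re}\,K(L)\Big].
\end{aligned} \tag{12}
$$

The spectrum of Ref. [8] follows from the static medium-induced one by $\theta^2\to\theta^2(1-\xi)$ and $\boldsymbol k\to\boldsymbol k+\omega\theta^2\boldsymbol w/2$. To first order, this substitution is exactly the first operator in Eq. (11). The other three terms are of the same order:

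- The second is the remainder of the Doppler shift. In the harmonic approximation, $\mathcal V=\hat q\,\boldsymbol r^2/4$, it equals $\xi(1+\hat q\,\partial_{\hat q})\mathcal N_0$.
- The third arises because the edge of the slab is tilted in the comoving frame.
- The fourth accounts for the color partner. Omitting the partner in the gauge $u\cdot A=0$ amounts to choosing $\boldsymbol h=\boldsymbol w$.

Two limits can be solved for any flow history. We use the harmonic approximation, set $\boldsymbol h=\boldsymbol{\mathcal G}=0$, and define $Q_t^2=\int_t^L\hat q\,dt'$ and $Q=Q_0$.

The first limit is a wide dead cone, $M^2\gg Q^2,\ \omega/L$. After averaging over rapid oscillations,

$$
\mathcal N-\boldsymbol c^2=\frac{2Q^2}{D^4}\Big[(\boldsymbol k^2-M^2)^2+\frac{\bar{\boldsymbol w}\cdot\boldsymbol k}{\omega}\,(2\boldsymbol k^2-M^2)(\boldsymbol k^2+2M^2)\Big], \tag{13}
$$

where $\bar{\boldsymbol w}=Q^{-2}\int_0^L\hat q\,\boldsymbol w\,dt$. Radiation along the flow is suppressed below $1/\sqrt2$ of the dead-cone angle and enhanced above it. For uniform flow, the relative asymmetry is $-2\xi$ near the axis and $+2\xi$ at large angles. The first term of Eq. (11) alone would give $-4\xi$ near the axis, a sign change at $|\boldsymbol k|=M$, and a vanishing coefficient of $\xi$ at large angles.

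The second limit is opaque matter, $\boldsymbol k^2\sim Q^2\gg M^2,\ \sqrt{\omega\hat q}$. Here

$$
\mathcal N=\int_0^L\!dt\,f(\omega,t)\,\frac{e^{-\boldsymbol k^2/Q_t^2}}{\pi Q_t^2}\Big\{1+\frac{\boldsymbol k}{\omega}\cdot\Big[(2-\nu)\,\boldsymbol w_1+\Big(\frac{\boldsymbol k^2}{2Q_t^2}-1\Big)\boldsymbol w_2\Big]\Big\}, \tag{14}
$$

where $f$ is the static emission rate and $\nu=\partial\ln f/\partial\ln\omega$ at fixed $\theta$. The flow enters through two weighted averages,

$$
\boldsymbol w_j=\frac{j}{Q_t^{2j}}\int_t^Ldt'\,\hat q(t')\,(Q_t^2-Q_{t'}^2)^{j-1}\,\boldsymbol w(t'),\qquad j=1,2.
$$

For uniform flow the braces become $1+\xi(1-\nu+\boldsymbol k^2/2Q_t^2)$. The constant $1-\nu$ is $3/2$ for a light quark and $3$ for $M^2\gg\sqrt{\omega\hat q}$. In this regime radiation is enhanced along the flow, and the mass strengthens the relative enhancement.

***Conclusion and discussion:*** We have obtained the full leading directional dependence of soft-gluon radiation in a hydrodynamic background, resummed in opacity. It contains the directional dead cone of Ref. [8] and also applies to massless quarks. The sign of the small-angle asymmetry depends on whether the dead-cone momentum or the accumulated broadening is larger. Since Eqs. (9) are local in time, they can be integrated along a path through a hydrodynamic solution with methods developed for the eikonal problem [17,18].

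The calculation is a power expansion for soft gluons in a Gaussian medium. It does not include finite-$\omega/E$ effects, or the azimuthally symmetric corrections of order $\lambda$ studied in Refs. [9,10]. The latter change the yield but not the leading asymmetry.

## Supplemental material

### Gluon field in the comoving frame

***Frame and power counting:*** Since $n^2=0$ and $n\cdot\beta=1$, the vector $\dot n$ lies in the $e_1e_2$ plane. Transporting the $e_i$ without twist gives

$$
\dot n=\alpha_ie_i,\qquad \dot e_i=\alpha_i(\beta-\theta^2n), \tag{A1}
$$

with $\boldsymbol\alpha=\dot{\boldsymbol w}$ and $e_i=\hat e_i+w_i\beta$, both up to relative order $\lambda^2$. Here $\hat e_i$ are the laboratory transverse axes. Equation (4) then gives

$$
dx=\big[\eta\,\beta+\sigma\alpha_ie_i-\theta^2(\boldsymbol\alpha\cdot\boldsymbol r)\,n\big]dt+n\,d\sigma+e_i\,dr_i,\qquad \eta=1+\boldsymbol\alpha\cdot\boldsymbol r. \tag{A2}
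$$

The metric thus depends on the flow only through $\boldsymbol\alpha\sim\lambda$. The gluon occupies the region $t\sim1/\lambda$, $\boldsymbol r\sim1$, $\sigma\sim\lambda$. There the coordinates are regular, and $\boldsymbol\alpha$ changes the metric by relative order $\lambda$.

In this region the terms $A_t\,dt$, $A_i\,dr_i$ and $A_\sigma d\sigma$ are in the ratio $1:\lambda:\lambda^2$. The correlation time is a fraction $\lambda$ of $L$. At order $\lambda^0$ only $A_t$ at $\sigma=0$ survives, and it acts as white noise. This is the usual eikonal limit.

The quark sits at $\sigma=\boldsymbol r=0$, where $u\cdot e_i=0$ by construction. By covariance of $G$, the problem with all its sub-eikonal couplings is invariant under rotations of $\boldsymbol r$, except for four sources of breaking:

1. the vector $\boldsymbol\alpha$;
2. the variation of the medium scalars and of $u\cdot\beta$ across $\boldsymbol r$;
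3. the components $u\cdot e_i$ away from the quark;
4. the initial condition.

Each is of relative order $\lambda$; for the last, see below Eq. (A6). The asymmetry at order $\lambda$ is therefore the sum of their first-order effects, each computed with eikonal scattering.

The third source has no effect at that accuracy. A null rotation that fixes $(1,0,\boldsymbol 0)$ removes the transverse velocity at fixed $u^-$, and it only shifts the integration variable $s$ in Eq. (2). The same argument shows that $\gamma$ is isotropic.

***Amplitude equation:*** A gluon of momentum $k$ has comoving components $\omega=k\cdot n$ and $k_i=-k\cdot e_i$. Its polarization vectors are $\epsilon_i=e_i+n\,k_i/\omega$, and $k\cdot\beta=H(\omega,\boldsymbol k)$ in every such frame. At fixed $k^\mu$, Eq. (A1) gives

$$
\dot\omega=-\boldsymbol\alpha\cdot\boldsymbol k,\qquad \dot{\boldsymbol k}=-\boldsymbol\alpha\,(H-\omega\theta^2),\qquad -\dot\epsilon_i\cdot\epsilon_j=\frac{k_i\alpha_j-\alpha_ik_j}{\omega}. \tag{A3}
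$$

Without a background, the gluon field $a_\mu$ is the Coulomb field plus a free wave with a conserved amplitude $\mathcal M^\mu(k)$. In the gauge $a_\sigma=0$, the Coulomb field has the data $\boldsymbol c$ on every slice. The free wave has the data $\psi_i=e^{-iHt}\epsilon_i\cdot\mathcal M$. By Eq. (A3), these obey $\partial_t\boldsymbol\psi=(-iH+J_{\boldsymbol\alpha})\boldsymbol\psi$ at fixed $(\omega,\boldsymbol k)$. This is Eq. (5) for $\mathcal A=0$.

For the metric (A2), $g^{tt}=g^{ti}=0$ and $\sqrt{-g}\,g^{t\sigma}=1$. With the background $A_t(t,\boldsymbol r)\,dt$, the quadratic Yang–Mills action therefore contains $\partial_t$ and $A_t$ only in the term $D_ta_i\,\partial_\sigma a_i$. The background is included by $\partial_t\to D_t$. Factoring out the color rotation of the quark replaces $A_t(\boldsymbol r)$ by $A_t(\boldsymbol r)-A_t(\boldsymbol 0)$ and preserves the color-invariant white-noise statistics. This gives Eq. (5).

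For two points within a correlation length, with $t_{12}=t_1-t_2$ and $\boldsymbol r_{12}=\boldsymbol r_1-\boldsymbol r_2$,

$$
x_1-x_2=\big[\eta(\boldsymbol b)\,t_{12}+\boldsymbol w\cdot\boldsymbol r_{12}\big]\beta+r_{12,i}\,\hat e_i,\qquad X=(t+\boldsymbol w\cdot\boldsymbol b)\beta+b_i\hat e_i .
$$

Since $A_t=\eta A^-$ to this order,

$$
g^2N_c\int dt_{12}\,\langle A_t^a(1)A_t^b(2)\rangle=\delta^{ab}\,\eta(\boldsymbol b)\int_{\boldsymbol q}\gamma(\boldsymbol q^2;X)\,e^{i\boldsymbol q\cdot\boldsymbol r_{12}}\equiv\delta^{ab}F_{12}. \tag{A4}
$$

The dipole rate is $\tfrac12(F_{11}+F_{22})-F_{12}=\eta(\boldsymbol b)\,\mathcal V(\boldsymbol r_{12};X)$ to first order. Expanding in $\boldsymbol b$ gives Eq. (7).

***Laboratory variables:*** Define $\boldsymbol\Psi$ by $\tilde{\boldsymbol\Psi}-\boldsymbol c=U(\boldsymbol\Psi-\boldsymbol c)$, with $U=1+J_{\boldsymbol w}$. Equation (6) gives $[J_{\boldsymbol w},H]=0$ and $J_{\boldsymbol w}\boldsymbol c=-\boldsymbol w/2\omega$, so

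$$
\tilde{\boldsymbol\Psi}=U\boldsymbol\Psi+\frac{\boldsymbol w}{2\omega}. \tag{A5}
$$

The last term is proportional to $\delta^{(2)}(\boldsymbol r)$ and is annihilated by $\mathcal A$. With $\boldsymbol s=H\boldsymbol c=\boldsymbol k/2\omega$, Eq. (5) becomes

$$
i\partial_t\boldsymbol\Psi=H\boldsymbol\Psi-\boldsymbol s+U^{-1}\mathcal AU\,\boldsymbol\Psi. \tag{A6}
$$

The partner leaves the collinear region at once and enters only through the hard antenna. For $n_h=(\boldsymbol h^2/2,1,\boldsymbol h)$, the antenna amplitude is $\tfrac12\epsilon_i\cdot(\beta/k\cdot\beta-n_h/k\cdot n_h)=c_i+h_i/2\omega$. This must equal $c_i-\Psi_i(0)$. Hence $\boldsymbol\Psi(0)=-\boldsymbol h/2\omega$ and $\tilde{\boldsymbol\Psi}(0)=(\boldsymbol w-\boldsymbol h)/2\omega$. Beyond the medium, the spectrum is $\mathcal N=\mathrm{tr}\langle|\boldsymbol\Psi-\boldsymbol c|^2\rangle/(N_c^2-1)$.

### Medium averages and evolution equations

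***Averaging:*** Let $\langle\boldsymbol\Psi\rangle=\boldsymbol\phi\,\mathbb 1$ and $\rho_{ij}(k_1,k_2)=\mathrm{tr}\langle\Psi_i(k_1)\Psi_j^\dagger(k_2)\rangle/(N_c^2-1)$. For white noise, Eq. (A6) gives closed equations at any opacity:

$$
\begin{aligned}
\partial_t\boldsymbol\phi&=-iH\boldsymbol\phi+i\boldsymbol s-U^{-1}\mathcal W_{10}U\boldsymbol\phi,\\
\partial_t\rho&=-i(H_1-H_2)\rho+i\boldsymbol s_1\boldsymbol\phi_2^*-i\boldsymbol\phi_1\boldsymbol s_2^*-(U_1U_2)^{-1}\mathcal W_{12}\,U_1U_2\,\rho .
\end{aligned} \tag{A7}
$$

The label $0$ denotes the quark position $\boldsymbol r=0$. The last term of Eq. (7) is $\partial_tB_{12}$, with $B_{12}=\boldsymbol w\cdot\boldsymbol b\,\mathcal V(\boldsymbol r_{12})$. We remove it by defining

$$
\boldsymbol\Phi=(1+B_{10})\boldsymbol\phi,\qquad P=(1+B_{12})\rho_{ii}\big|_{k_1=k_2},\qquad \boldsymbol Y=\boldsymbol b\,\rho_{ii}\big|_{k_1=k_2}. \tag{A8}
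$$

Because $B$ commutes with $\mathcal V$, no terms quadratic in the density arise. It vanishes outside the medium, which gives Eq. (8).

***Collision operators:*** In the equation for $\boldsymbol\Phi$, the source is unchanged, since $B_{10}\boldsymbol s=0$. The potential becomes $\mathcal V+[\mathcal V,J_{\boldsymbol w}]-i[H,B_{10}]$, and $[H,\boldsymbol w\cdot\boldsymbol r]=-i\xi$.

In the equation for $P$, both $\mathcal V(\boldsymbol r_{12})$ and $J_1+J_2$ act within the diagonal $k_1=k_2$, and $\mathsf S$ drops out of the trace. With $\boldsymbol b=\tfrac i2(\nabla_{\boldsymbol k_1}-\nabla_{\boldsymbol k_2})$, the commutator $-i[H_1-H_2,B_{12}]$ reduces there to $-\mathcal V\xi$. Therefore

$$
\begin{aligned}
\mathcal V_F&=\mathcal V+[\mathcal V,\boldsymbol w\cdot\boldsymbol k]\,\partial_\omega+[\mathcal V,\mathsf S]+\tfrac12\mathsf X,\\
\mathcal V_B&=\mathcal V+[\mathcal V,\boldsymbol w\cdot\boldsymbol k]\,\partial_\omega+\mathsf X=(1-J_{\boldsymbol w})\,\mathcal V\,(1+J_{\boldsymbol w}-\xi),
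\end{aligned} \tag{A9}
$$

where $\mathsf X=i[H,\mathcal V]\,\boldsymbol w\cdot\boldsymbol r-\mathcal V\xi$. The mass has dropped out because it commutes with $\mathcal V$.

The operator $T_{\boldsymbol q}=e^{i\boldsymbol q\cdot\boldsymbol r}$ shifts $\boldsymbol k$ to $\boldsymbol k-\boldsymbol q$. In terms of it,

$$
[\mathcal V,\boldsymbol k]=\int_{\boldsymbol q}\gamma\,\boldsymbol q\,T_{\boldsymbol q},\qquad
\mathsf X=-\Gamma\xi+2\int_{\boldsymbol q}(\zeta\gamma_1+\xi'\gamma)\,T_{\boldsymbol q}, \tag{A10}
$$

where the second identity uses one integration by parts in $\boldsymbol q$. Substitution in Eq. (A9) gives the first two lines of Eq. (10).

***Vertex and gradient terms:*** Under Eq. (A8), the source of $\rho$ becomes $-i(1+B_{12}-B_{10})\boldsymbol\Phi_1\cdot\boldsymbol s_2^*$ plus its conjugate. In position space, $\boldsymbol s_2^*=i\nabla\delta^{(2)}(\boldsymbol r_2)/2\omega$. The extra factor thus replaces the vertex $\boldsymbol k$ by $\boldsymbol k-i\boldsymbol Z$, with

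$$
\boldsymbol Z=\nabla_{\boldsymbol r_2}B_{12}\big|_{\boldsymbol r_2=0}=\tfrac12\big[\boldsymbol w\,\mathcal V-(\boldsymbol w\cdot\boldsymbol r)\nabla_{\boldsymbol r}\mathcal V\big]. \tag{A11}
$$

Its Fourier transform is the third line of Eq. (10). The term $\boldsymbol b\cdot\boldsymbol{\mathcal G}$ in Eq. (7) gives the last terms of Eqs. (9a) and (9b). Finally, $\boldsymbol Y$ is needed only at order $\lambda^0$. Applying $\boldsymbol b$ to the second line of Eq. (A7) and setting $k_1=k_2$ gives Eq. (9c). This completes the derivation of Eqs. (8)–(10).

***Thermal gluon mass:*** Let the transverse modes in the fluid frame have a mass $m_g(t)$ that is transversely uniform and vanishes outside the medium. Put $\varepsilon=m_g^2/2\omega$. Equation (5) gains the term $[\varepsilon+\boldsymbol r\cdot\partial_t(\boldsymbol w\varepsilon)]\tilde{\boldsymbol\Psi}$. Passing to $\boldsymbol\Psi$ with Eq. (A5) adds $\xi\varepsilon\boldsymbol\Psi+\varepsilon\boldsymbol w/2\omega$. Multiplying $\boldsymbol\Psi$ by $1+i\varepsilon\,\boldsymbol w\cdot\boldsymbol r$ removes the time derivative, cancels $\xi\varepsilon$, and adds another $\varepsilon\boldsymbol w/2\omega$. The net changes are $H\to H+\varepsilon$ in Eq. (9a), and $\boldsymbol k\to\boldsymbol k-\boldsymbol w\,m_g^2/\omega$ in the vertices of Eqs. (9a) and (9b).

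### First order in opacity and gauge invariance

For $\boldsymbol{\mathcal G}=0$, Eqs. (8) and (9) imply

$$
\partial_t\mathcal N=-\mathcal V_BP+2\,\mathrm{Re}\,\boldsymbol c\cdot\mathcal V_F\boldsymbol\Phi-\frac1\omega\mathrm{Re}\,\boldsymbol Z\cdot\boldsymbol\Phi. \tag{A12}
$$

For $\boldsymbol h=0$ the vacuum solution is $\boldsymbol\Phi=\boldsymbol c\,(1-e^{-iHt})$ and $P=2\boldsymbol c^2(1-\cos Ht)$. We insert it and use $\boldsymbol q/\omega=2H\boldsymbol c-2H'\boldsymbol c'$ in the terms of order $\lambda$:

$$
\begin{aligned}
\partial_t\mathcal N^{(1)}={}&\int_{\boldsymbol q}(1-\cos H't)\Big\{2\gamma\big(\boldsymbol q^2-(2H-H')\,\boldsymbol w\cdot\boldsymbol q\big)\,R\boldsymbol c'\cdot(R\boldsymbol c'-\boldsymbol c)+\gamma\frac{\xi'}{D'}\Big\}\\
&+\Gamma(1-\cos Ht)\,\xi\,\frac{\boldsymbol k^2-M^2}{2D^2}.
\end{aligned} \tag{A13}
$$

To compare with Ref. [10], we use

$$
(R\boldsymbol c')^2=(1-2\xi')\boldsymbol c'^2,\qquad \boldsymbol c\cdot R\boldsymbol c'=\boldsymbol c\cdot\boldsymbol c'-\frac{\xi'\boldsymbol k^2-\xi\,\boldsymbol q\cdot\boldsymbol k'}{DD'},\qquad \int_{\boldsymbol q}\boldsymbol q^2\gamma_1=-\Gamma .
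$$

Expanding $\omega'$ in $D'$ and in $\cos H't$ produces the mass-dependent residue term and the $z\sin$ term of that work. Its Eq. (5), at zero gluon mass and without its flow-independent sine term, equals Eq. (A13) plus $\mathcal V[\xi(1-\cos Ht)/D]$.

The difference can be tested without the comoving frame. Consider two classical color charges with velocities $\beta$ and $u$. The $f^{abc}$ part of their lowest-order radiation current [15,16] is proportional to $j^\mu/(k'^2q^2)$, where $k=k'+q$, $k'\cdot\beta=q\cdot u=0$, and

$$
j^\mu=2(k\cdot u)\beta^\mu-2(k\cdot\beta)u^\mu+(u\cdot\beta)\Big[q^\mu-k'^\mu+\frac{k'^2}{k\cdot\beta}\beta^\mu-\frac{q^2}{k\cdot u}u^\mu\Big]. \tag{A14}
$$

It satisfies $k\cdot j=0$. To our accuracy, $q^+=\boldsymbol w\cdot\boldsymbol q$, $q^-=H$ and $k'^2=-D'$. Setting $u^-=1$, we find

$$
\epsilon_i\cdot j=2k'_i-2\xi'k_i-2D'c_i+\frac{w_i}{\omega}(D-\boldsymbol q^2).
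$$

At leading order $D-\boldsymbol q^2=D'+2\boldsymbol q\cdot\boldsymbol k'$, so

$$
\frac{\epsilon_i\cdot j}{2k'^2}=\Big[\boldsymbol c-R\boldsymbol c'-\frac{\boldsymbol w}{2\omega}\Big]_i . \tag{A15}
$$

The emission rate of an on-shell quark is then

$$
S=\int_{\boldsymbol q}\gamma(\boldsymbol q^2-2H\,\boldsymbol w\cdot\boldsymbol q)\,\Big(\boldsymbol c-R\boldsymbol c'-\frac{\boldsymbol w}{2\omega}\Big)^2. \tag{A16}
$$

Our equations give this rate as Eq. (A12) with $\boldsymbol\Phi=\boldsymbol c$ and $P=\boldsymbol c^2$. The two integrands differ by the total derivative $\boldsymbol w\cdot\nabla_{\boldsymbol q}(\gamma\,\boldsymbol q\cdot\boldsymbol c)/2\omega$, so the rates agree.

The contact term $-\boldsymbol w/2\omega$ generates the term $\gamma\xi'/D'$ in Eq. (A13). It is absent from Eq. (16) of Ref. [9], for the following reason. The three-gluon vertex, contracted with a vector $y$ on the leg $k'$, is

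$$
T(y)=2(k\cdot u)\,\epsilon\cdot y-(k+q)\cdot y\;\epsilon\cdot u+(u\cdot y)\,\epsilon\cdot(q-k').
$$

In the axial gauge with $z\cdot u=z\cdot\epsilon=0$, the propagator gives $y=\beta-k'(z\cdot\beta)/(z\cdot k')$. Since $T(k')=q^2\,\epsilon\cdot u$, adding the emission off the quark line reproduces Eq. (A15). Equation (5) of Ref. [9] instead uses the projector transverse to both $z$ and $k'$, which omits the instantaneous part of the propagator. This adds $k'^2z\,(z\cdot\beta)/(z\cdot k')^2$ to $y$. The addition contributes $+\boldsymbol w/2\omega$ to Eq. (A15) and cancels the contact term.

### Slab and limiting regimes

***Slab:*** For constant $\boldsymbol w$ the Coriolis term vanishes. The comoving problem then differs from the static one in two places.

First, the initial value $(\boldsymbol w-\boldsymbol h)/2\omega$ evolves into $K(t)(\boldsymbol w-\boldsymbol h)/2\omega$. Inserting this in the static forms of Eqs. (9b) and (8) gives $\mathcal N_{\rm hard}$. Second, $\partial_tB=-B\,\delta(t-L)$ at the edge multiplies $\boldsymbol\phi$ by $1+B_{10}$ and $\rho$ by $1+B_{12}$. This gives $\mathcal N_{\rm exit}$.

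The return to laboratory momenta adds $-J_{\boldsymbol w}\mathcal N_0$, which is the sum of the first two terms of Eq. (11). In vacuum, $-J_{\boldsymbol w}\boldsymbol c^2=\xi/D$ cancels the $\boldsymbol w$ dependence of $\mathcal N_{\rm hard}$, as it must.

In the harmonic approximation, $\mathcal N_0$ is homogeneous of degree $-1$ in $(\omega,\boldsymbol k^2,M^2,\hat q)$. This gives the form of the second term quoted in the text. With $\Omega^2=-i\hat q/2\omega$,

$$
K(t)=\frac{e^{-iM^2t/2\omega}}{\cos\Omega t}\exp\Big(-\frac{i\boldsymbol k^2\tan\Omega t}{2\omega\Omega}\Big),\qquad
\boldsymbol\Phi_0(t)=\frac{i\boldsymbol k}{2\omega}\int_0^t\frac{K(t')\,dt'}{\cos\Omega t'}, \tag{A17}
$$

so all momentum integrals in Eq. (12) are Gaussian.

***Wide dead cone:*** We work to first order in $Q^2/M^2$ and drop terms that oscillate with $Ht\gg1$. Then $\boldsymbol\Phi\to\boldsymbol c$ and $P\to2\boldsymbol c^2$ in Eq. (A12), so $\partial_t\mathcal N=S-\mathcal V_B\boldsymbol c^2$.

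The rate $S$ depends only on the instantaneous $\boldsymbol w$ and $\hat q$. It can therefore be evaluated for constant values, where the comoving problem is static. This gives $S=(1-J_{\boldsymbol w})S_0$, with $S_0=\tfrac12\hat q\,(\partial_ic_j)^2=\hat q(\boldsymbol k^4+M^4)/D^4$. By Eq. (A9),

$$
\frac{\partial_t\mathcal N}{\hat q}=(1-J_{\boldsymbol w})F_0+\tfrac14\nabla_{\boldsymbol k}^2(J_{\boldsymbol w}-\xi)\boldsymbol c^2,\qquad
F_0=\frac{S_0}{\hat q}+\tfrac14\nabla_{\boldsymbol k}^2\boldsymbol c^2=\frac{2(\boldsymbol k^2-M^2)^2}{D^4}. \tag{A18}
$$

Using $J_{\boldsymbol w}D=\xi D$ and $J_{\boldsymbol w}M^2=2\xi M^2$, we find

$$
-J_{\boldsymbol w}F_0=\frac{4\xi(\boldsymbol k^2-M^2)}{D^3},\qquad \tfrac14\nabla_{\boldsymbol k}^2(J_{\boldsymbol w}-\xi)\boldsymbol c^2=\frac{6\xi M^2\boldsymbol k^2}{D^4}.
$$

Adding these and integrating over $t$ gives Eq. (13).

***Opaque matter:*** Here formation is fast compared with $L$. The source in Eq. (9b) has squared width $\max(M^2,\sqrt{\omega\hat q})\ll Q^2$. To leading order in this ratio it can be replaced by $f\,\delta^{(2)}(\boldsymbol k)$, since its odd part is suppressed by the same ratio, up to logarithms. From Eq. (A17),

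$$
f=2\pi\,\mathrm{Re}\int_0^\infty d\tau\,\Big[\frac1{\tau^2}-\frac{\Omega^2}{\sin^2\Omega\tau}\Big]e^{-iM^2\tau/2\omega}. \tag{A19}
$$

This tends to $\pi\sqrt{\hat q/\omega}$ for small $M$ and to $2\pi\hat q/3M^2$ for large $M$, giving $\nu=-1/2$ and $\nu=-2$.

With $\nabla=\nabla_{\boldsymbol k}$, Eq. (A9) becomes

$$
\mathcal V_B=-\frac{\hat q}{4}\Big(\nabla^2+\frac{\mathsf O}{\omega}\Big),\qquad
\mathsf O=2(\omega\partial_\omega+\boldsymbol k\cdot\nabla)\,\boldsymbol w\cdot\nabla-(\boldsymbol w\cdot\boldsymbol k)\nabla^2 . \tag{A20}
$$

Let $y$ be the broadening accumulated since emission, and let $g_y=e^{-\boldsymbol k^2/y}/\pi y$. The identity $\boldsymbol k\,g_y=-\tfrac12y\nabla g_y$ gives

$$
\mathsf O\,(fg_y)=f\,\big(2\nu-4-\tfrac12y\nabla^2\big)\,\boldsymbol w\cdot\nabla g_y .
$$

The derivatives on the right commute with the subsequent diffusion. The correction for a gluon emitted at time $t$ is therefore

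$$
\delta P=\frac{f}{4\omega}\int_0^{Q_t^2}dy\,\big(2\nu-4-\tfrac12y\nabla^2\big)\,\boldsymbol w(y)\cdot\nabla g_{Q_t^2}. \tag{A21}
$$

Evaluating the derivatives and integrating over the emission time gives Eq. (14).
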